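\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\Cox}{\mathtt{Cox}}
\newcommand{\Shi}{\mathtt{Shi}}
\newcommand{\Stir}{\mathtt{Stir}}

\begin{document}

\title[Ad-nilpotent ideals and deleted Shi arrangements]
{Ad-nilpotent ideals and deleted Shi arrangements: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong proved that the ad-nilpotent ideals of a parabolic subalgebra $\frp_I$ are in bijection with the dominant regions of the $I$-deleted Shi arrangement. His argument rests on Shi's theorem for the Borel subalgebra. We give a short proof, uniform in the type, which assumes nothing about the Borel case and does not use the affine Weyl group. We also reprove Dong's formula for the characteristic polynomial of an arbitrary deleted Shi arrangement of type $B_n$ or $C_n$, replacing its case-by-case count with one bijection.
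\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\frg$ is a complex simple Lie algebra of finite dimension, with Cartan subalgebra $\frh$, root system $\Delta$ and root spaces $\frg_\alpha$. The roots span a Euclidean space $V$ with inner product $(\,,\,)$. We choose positive roots $\Delta^+$ with simple roots $\Pi$, and write $\frn=\bigoplus_{\alpha\in\Delta^+}\frg_\alpha$ and $\frb=\frh\oplus\frn$. For an $\frh$-stable subspace $\fri$ of $\frg$, the set of roots $\alpha$ with $\frg_\alpha\subseteq\fri$ is denoted by $\Phi_\fri$.

The ideals of $\frb$ lying in $\frn$ are called \emph{ad-nilpotent}. Cellini and Papi \cite{CP} related them to the affine Weyl group, following the work of Peterson and Kostant \cite{Ko} on abelian ideals. Shi \cite{Sh} had already described them by means of hyperplanes. Put $H_{\alpha,k}=\{v\in V\mid (v,\alpha)=k\}$, and for $G\subseteq\Delta^+$ form the \emph{deleted Shi arrangement}
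\[
\Shi(G)=\{H_{\alpha,0}\mid\alpha\in\Delta^+\}\cup\{H_{\alpha,1}\mid\alpha\in G\}.
\]
The extreme cases $G=\emptyset$ and $G=\Delta^+$ are the Coxeter arrangement $\Cox$ and the Shi arrangement $\Shi$. A \emph{region} is a connected component of the complement of the hyperplanes. It is \emph{dominant} when it lies in
\[
V_\infty=\{v\in V\mid (v,\alpha)>0\text{ for all }\alpha\in\Pi\}.
\]

\begin{thm}[Shi {\cite[Theorem 1.4]{Sh}}]\label{thm-Shi}
Assign to an ad-nilpotent ideal $\fri$ of $\frb$ the set of $v\in V_\infty$ with $(v,\beta)>1$ for $\beta\in\Phi_\fri$ and $(v,\beta)<1$ for $\beta\in\Delta^+\setminus\Phi_\fri$. This is a bijection onto the dominant regions of $\Shi$.
\end{thm}

The difficulty is to show that these sets are nonempty. The uniform proofs of Cellini and Papi \cite{CP}, Sommers \cite[\S5]{So} and Athanasiadis \cite[Proposition 3.5]{At2} do so by constructing an alcove of the affine Weyl group inside each of them.

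Dong \cite[Theorem 2.1]{Do} extended Theorem \ref{thm-Shi} to every standard parabolic subalgebra. We restate his result as Theorem \ref{thm-main}. His proof composes four bijections. It imports Theorem \ref{thm-Shi}, as well as a description of ideals by antichains due to Chari, Dolbin and Ridenour \cite[\S1.4]{CDR}. The later study of the dominant regions of $\Shi(G)$ by Dorpalen-Barry and Stump \cite{DS} also reduces to the Borel case.

Our first aim is to prove Theorem \ref{thm-main} without these inputs. If the set attached to an ideal were empty, Gordan's theorem would give a linear relation among roots. We observe that any such relation can be replaced by one of smaller height, so none exists. The passage from $\frb$ to a parabolic subalgebra then takes one application of the Poincar\'e--Birkhoff--Witt theorem. Theorem \ref{thm-Shi} comes out as a special case.

The tools are classical. Cancelling two roots with positive inner product is a standard device; see \cite[\S3]{So}. The closest argument we know is that of Oh \cite[Theorem 3.8]{Oh}, who combines it with Gordan's theorem to describe the regions of Linial arrangements. There, however, it serves to find a positive system, and the nonemptiness in Theorem \ref{thm-Shi} is quoted from \cite{At2}; see \cite[Lemma 3.7]{Oh}.

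Our second aim concerns the characteristic polynomial
\[
\chi(\caA,t)=\sum_X\mu(V,X)\,t^{\dim X}
\]
of an arrangement $\caA$. Here $X$ runs over the nonempty intersections of hyperplanes of $\caA$, ordered by reverse inclusion, and $\mu$ is the M\"obius function. Following \cite{Do}, call $S\subseteq\Delta^+$ a \emph{quasi-antichain} if no difference of two elements of $S$ is a nonzero integer multiple of a root. In rank $n$, let $\Stir(G,n-k)$ be the number of $k$-element quasi-antichains contained in $G$. Write $(t)_j=t(t-1)\cdots(t-j+1)$, with $(t)_0=1$.

\begin{thm}[Dong {\cite[Theorem 1.2]{Do}}]\label{thm-BC}
Suppose that $\frg$ has type $B_n$ or $C_n$, where $n\geq2$. Then every $G\subseteq\Delta^+$ satisfies
\[
\chi(\Shi(G),t)=\sum_{k=0}^n(-1)^k\,\Stir(G,n-k)\,2^{n-k}\Big(\frac{t-1}{2}-k\Big)_{n-k}.
\]
\end{thm}

Like Dong, we begin with the inclusion--exclusion over a finite field that Armstrong and Rhoades \cite{AR} used in type $A$, and we view points as placements of signed symbols, as Athanasiadis \cite{At1} does. Dong then attaches a signed partition to each quasi-antichain and counts its placements on a circle in three cases. The totals turn out to depend only on the size of the quasi-antichain. We instead give a bijection that removes one root and one coordinate. It explains this independence, and it treats $B_n$ and $C_n$ together.

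Section 2 contains the proof of the bijection, and Section 3 that of Theorem \ref{thm-BC}. The two sections are independent. We do not revisit the other computations of \cite{Do}.

\section{The Shi bijection for parabolic subalgebras}

We write $\alpha\leq\beta$ when $\beta-\alpha$ is a nonnegative combination of positive roots. Given $I\subseteq\Pi$, let $\Delta_I$ consist of the roots in the span of $I$, and put
\[
\Delta_I^+=\Delta_I\cap\Delta^+,\qquad
\frn_I^-=\bigoplus_{\alpha\in\Delta_I^+}\frg_{-\alpha},\qquad
\frp_I=\frb\oplus\frn_I^-.
\]
An ideal of $\frp_I$ is \emph{ad-nilpotent} if each of its elements acts nilpotently on $\frp_I$. The \emph{$I$-deleted Shi arrangement} $\Shi(I)$ is, by definition, $\Shi(G)$ for $G$ equal to
\[
C_I=\{\beta\in\Delta^+\setminus\Delta_I\mid \beta-\alpha\notin\Delta\text{ for all }\alpha\in\Delta_I^+\}.
\]
For $\Psi\subseteq C_I$, set
\[
R_\Psi=\{v\in V_\infty\mid (v,\beta)>1\text{ for }\beta\in\Psi,\ (v,\beta)<1\text{ for }\beta\in C_I\setminus\Psi\}.
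\]
These sets are convex, open and pairwise disjoint, and the nonempty ones are exactly the dominant regions of $\Shi(I)$. Finally, for an ad-nilpotent ideal $\fri$ of $\frp_I$, let $\Psi_\fri$ be the set of $\beta\in C_I$ such that $\alpha\leq\beta$ for some minimal element $\alpha$ of $\Phi_\fri$.

\begin{thm}[Dong {\cite[Theorem 2.1]{Do}}]\label{thm-main}
For every $I\subseteq\Pi$, the assignment $\fri\mapsto R_{\Psi_\fri}$ is a bijection from the ad-nilpotent ideals of $\frp_I$ onto the dominant regions of $\Shi(I)$.
\end{thm}

We use two textbook facts about roots \cite[\S\S8.4, 9.4]{Hu}. First, $[\frg_\alpha,\frg_\beta]=\frg_{\alpha+\beta}$ when $\alpha$, $\beta$ and $\alpha+\beta$ are roots. Second, the difference of two distinct roots with positive inner product is a root.

We also need Gordan's theorem in the following form (cf.\ \cite[\S7.8]{Sc}). \emph{Let $X$ be a finite subset of a lattice in a Euclidean space. If no nonempty sum of elements of $X$, with repetitions allowed, is zero, then some vector has positive inner product with every element of $X$.} Indeed, the convex hull of $X$ is a rational polytope, so the hypothesis says that it misses the origin. Its point nearest to the origin is the required vector.

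\subsection{Separating an ideal from its complement}

\begin{lemma}\label{lemma-separation}
Let $\Phi\subseteq\Delta^+$ contain every root of the form $\beta+\eta$ with $\beta\in\Phi$ and $\eta\in\Delta^+$. Then some $v\in V_\infty$ satisfies $(v,\beta)>1$ for all $\beta\in\Phi$ and $(v,\gamma)<1$ for all $\gamma\in\Delta^+\setminus\Phi$.
\end{lemma}

\begin{proof}
Put $\Gamma=(\Delta^+\setminus\Phi)\cup\{0\}$. We claim that there is no relation
\begin{equation}\label{relation}
\gamma_1+\cdots+\gamma_m=\beta_1+\cdots+\beta_m+\delta_1+\cdots+\delta_r
\end{equation}
with $m+r>0$, $\gamma_i\in\Gamma$, $\beta_i\in\Phi$ and $\delta_j\in\Pi$. Otherwise, choose one whose two sides have the least possible height. The right side is nonzero, so its inner product with the left side is positive. After renumbering, $(\gamma_1,\delta_1)>0$ or $(\gamma_1,\beta_1)>0$. In particular $\gamma_1$ is a positive root outside $\Phi$.
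\begin{itemize}
\item If $(\gamma_1,\delta_1)>0$, then $\gamma_1-\delta_1$ is zero or a positive root, because $\delta_1$ is simple. It is not in $\Phi$, since $\gamma_1$ is not. Replace $\gamma_1$ by $\gamma_1-\delta_1\in\Gamma$ and drop $\delta_1$.
\item If $(\gamma_1,\beta_1)>0$, then $\beta_1-\gamma_1$ is a root. It is positive, for otherwise $\gamma_1=\beta_1+(\gamma_1-\beta_1)$ would lie in $\Phi$. Drop $\gamma_1$, and replace $\beta_1$ by $\beta_1-\gamma_1$, written as a sum of simple roots.
\end{itemize}
Either step gives a relation \eqref{relation} of smaller height, still with $m+r>0$. This proves the claim.

Now consider the following vectors of the lattice $\bbZ\Delta\oplus\bbZ$ in $V\oplus\bbR$:
\[
[\delta,0]\quad(\delta\in\Pi),\qquad
[\beta,-1]\quad(\beta\in\Phi),\qquad
[-\gamma,1]\quad(\gamma\in\Gamma).
\]
A nonempty sum of them that vanishes would be a relation \eqref{relation}. So Gordan's theorem gives $[v,s]$ with $(v,\delta)>0$, $(v,\beta)>s$ and $(v,\gamma)<s$ for all these $\delta,\beta,\gamma$. Taking $\gamma=0$ shows that $s>0$, and $v/s$ is the desired point.
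\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Let $\fri$ be an ad-nilpotent ideal of $\frp_I$. No nonzero element of $\frh$ acts nilpotently on $\frp_I$, so $\fri\cap\frh=0$. Being $\frh$-stable, $\fri$ is therefore a sum of root spaces. None of its roots $\alpha$ lies in $\Delta_I$, since $\fri$ would then contain the nonzero subspace $[\frg_\alpha,\frg_{-\alpha}]$ of $\frh$. Hence $\Phi_\fri\subseteq\Delta^+\setminus\Delta_I$.

\emph{The map is well defined.} Since $[\frn,\fri]\subseteq\fri$, Lemma \ref{lemma-separation} applies to $\Phi_\fri$ and yields a point $v\in V_\infty$ with $\Phi_\fri=\{\beta\in\Delta^+\mid(v,\beta)>1\}$. Thus $\Phi_\fri$ is upward closed in $(\Delta^+,\leq)$, and so
\[
\Psi_\fri=\Phi_\fri\cap C_I.
\]
It follows that $R_{\Psi_\fri}$ contains $v$, and is a dominant region.

\emph{The map is injective.} Let $\beta$ be minimal in $\Phi_\fri$. If $\beta-\alpha$ were a root for some $\alpha\in\Delta_I^+$, then $\frg_{\beta-\alpha}=[\frg_{-\alpha},\frg_\beta]\subseteq\fri$, against minimality. Hence $\beta\in C_I$. So $\Phi_\fri$ is the upward closure of $\Psi_\fri$ in $\Delta^+$, and the region determines $\fri$.

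\emph{The map is surjective.} Let $v$ be a point of a dominant region $R_\Psi$, and put $M=\bigoplus_{\beta\in\Psi}\frg_\beta$. The definition of $C_I$ gives $[\frn_I^-,M]=0$. By the Poincar\'e--Birkhoff--Witt theorem \cite[\S17.3]{Hu}, the ideal of $\frp_I$ generated by $M$ is
\[
\fri=U(\frp_I)M=U(\frb)U(\frn_I^-)M=U(\frb)M,
\]
where the enveloping algebras act through the adjoint representation. This ideal lies in $\frn$, so it is ad-nilpotent. Each $\gamma\in\Phi_\fri$ satisfies $\gamma\geq\beta$ for some $\beta\in\Psi$, whence $(v,\gamma)>1$. As $v\in R_\Psi$ and $\Psi\subseteq\Phi_\fri$, we conclude that $\Psi_\fri=\Phi_\fri\cap C_I=\Psi$.
\qed

\section{Characteristic polynomial of $\Shi(G)$: types $B$ and $C$}

In this section $V=\bbR^n$ has the standard inner product; rescaling it does not change the intersection poset. The positive roots are $e_i\pm e_j$ for $i<j$, together with the $e_i$ in type $B_n$ and the $2e_i$ in type $C_n$.

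\subsection{The finite field method}

If an arrangement $\caA$ in $\bbR^n$ is given by equations with integer coefficients, then for all large primes $p$ the value $\chi(\caA,p)$ is the number of points of $\bbF_p^n$ satisfying none of these equations \cite{CR}, \cite[Theorem 2.2]{At1}.

Fix a large prime $p=2m+1$, and call $x\in\bbF_p^n$ \emph{regular} if $(x,\alpha)\neq0$ for every root $\alpha$. Let $f(S)$ count the regular $x$ with $(x,\alpha)=1$ for all $\alpha\in S$. Inclusion--exclusion gives
\begin{equation}\label{alt-sum}
\chi(\Shi(G),p)=\sum_{S\subseteq G}(-1)^{|S|}f(S).
\end{equation}
Only quasi-antichains contribute. Indeed, if $\alpha-\beta=c\gamma$ for a root $\gamma$ and a nonzero integer $c$, then $(x,\alpha)=(x,\beta)$ forces $(x,\gamma)=0$, as $p$ is large.

\subsection{Regular points as words}

We use the following \emph{letters} and \emph{positions}:
\[
\begin{array}{lll}
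\text{type }B_n:\quad & 0,\pm e_1,\dots,\pm e_n;\qquad & -m,\,-m+1,\,\dots,\,m;\\[3pt]
\text{type }C_n:\quad & \pm e_1,\dots,\pm e_n; & -m+\tfrac12,\,-m+\tfrac32,\,\dots,\,m-\tfrac12.
\end{array}
\]
Every root is a difference of two letters. Conversely, the difference of two distinct letters is a root or twice a root. An \emph{$(n,m)$-word} is a placement of all the letters in distinct positions such that $u$ and $-u$ have opposite positions, for each letter $u$. The unused positions are blanks.

Modulo $p$, the positions represent each element of $\bbF_p$ once in type $B_n$, and each nonzero element once in type $C_n$. Hence putting each letter $u$ in position $(x,u)$ is a bijection from regular points $x$ to $(n,m)$-words.

For a root $\alpha=u'-u$, we have $(x,\alpha)=1$ exactly when $u'$ comes immediately after $u$ in the word. The only other way for the positions to differ by $1$ modulo $p$ is to have $u$ at $m$ and $u'$ at $-m$ in type $B_n$. But then $\alpha=2u'$, which is not a root. When $u'$ comes immediately after $u$, we say that the word \emph{displays} $\alpha$. Thus $f(S)$ is the number of words displaying all the roots of $S$. This number makes sense for all integers $m\geq n\geq0$.

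\subsection{Removing one root}

\begin{lemma}\label{lemma-count}
Let $m\geq n\geq0$, and let $S$ be a quasi-antichain with $k$ elements. Then $k\leq n$, and exactly $2^{n-k}(m-k)_{n-k}$ of the $(n,m)$-words display all the roots of $S$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, the letters $e_1,\dots,e_n$ choose different pairs among the $m$ pairs of opposite nonzero positions, and one member of each chosen pair. This gives $2^n(m)_n$ words.

Let $k>0$, and let $i$ be the least index occurring in a root of $S$. By positivity, every root of $S$ involving $e_i$ has the form $e_i-u$ for a letter $u$. Two such roots would differ by a root or twice a root, so there is just one, say $\alpha=e_i-u$. Therefore $S'=S\setminus\{\alpha\}$ is a quasi-antichain in the other $n-1$ coordinates.

Take a word displaying $S$, delete the letters $\pm e_i$ along with their positions, and close up the gaps. The result is an $(n-1,m-1)$-word displaying $S'$. We show that this operation is a bijection.

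Given an $(n-1,m-1)$-word displaying $S'$, there is exactly one way to insert $\pm e_i$ so that $\alpha$ is displayed: $e_i$ goes immediately after $u$, and $-e_i$ immediately before $-u$. When $u=-e_i$, this means inserting the pair $-e_i,\,e_i$ in the middle. Suppose that the insertion separates two adjacent letters displaying some $\beta\in S'$. If $u\neq-e_i$, then up to mirror image these letters are $u$ and its successor $u'$, so $\beta-\alpha=u'-e_i$. If $u=-e_i$, they are the middle letters $-u',\,u'$, so $\beta-\alpha=2(u'-e_i)$. In both cases $u'-e_i$ is a root, which is impossible in a quasi-antichain. So the new word displays $S$.

The bijection lowers each of $n$, $m$ and $k$ by one. It preserves $n-k$ and $m-k$, and the lemma follows.
\end{proof}

\begin{example}
In type $C_3$, take $m=4$ and $S=\{e_1-e_2,\,2e_3\}$. Write $j$ for $e_j$, $\bar{j}$ for $-e_j$ and $\circ$ for a blank. Two deletions give
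\[
(\bar1,\bar2,\circ,\bar3,3,\circ,2,1)\ \longmapsto\
(\bar2,\circ,\bar3,3,\circ,2)\ \longmapsto\
(\bar2,\circ,\circ,2).
\]
The last word is subject to no condition, so four words display $S$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-BC}]
Insert Lemma \ref{lemma-count}, with $m=(p-1)/2$, into \eqref{alt-sum}, and group the quasi-antichains by size. This gives the stated formula at $t=p$ for all large primes $p$. Both sides are polynomials, so they are equal.
\end{proof}

\begin{rmk}
Lemma \ref{lemma-count} does not carry over to type $D$, where $2e_i$ is not a multiple of a root. In $D_4$ the set $S=\{e_1\pm e_2,\,e_3\pm e_4\}$ is a quasi-antichain, yet its equations force $x_2=x_4=0$. Hence $f(S)=0$, contrary to \cite[Corollary 6.3]{Do}. This does not affect the two theorems of Dong proved above.
\end{rmk}

\begin{thebibliography}{CDR}

\bibitem[AR]{AR} D.~Armstrong and B.~Rhoades, \emph{The Shi arrangement and the Ish arrangement}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1509--1528.

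\bibitem[At1]{At1} C.~A.~Athanasiadis, \emph{Characteristic polynomials of subspace arrangements and finite fields}, Adv. Math. \textbf{122} (1996), 193--233.

\bibitem[At2]{At2} C.~A.~Athanasiadis, \emph{On a refinement of the generalized Catalan numbers for Weyl groups}, Trans. Amer. Math. Soc. \textbf{357} (2005), 179--196.

\bibitem[CP]{CP} P.~Cellini and P.~Papi, \emph{ad-nilpotent ideals of a Borel subalgebra}, J. Algebra \textbf{225} (2000), 130--141.

\bibitem[CDR]{CDR} V.~Chari, R.~J.~Dolbin and T.~Ridenour, \emph{Ideals in parabolic subalgebras of simple Lie algebras}, arXiv:0809.0245.

\bibitem[CR]{CR} H.~Crapo and G.-C.~Rota, \emph{On the Foundations of Combinatorial Theory: Combinatorial Geometries}, MIT Press, 1970.

\bibitem[Do]{Do} C.-P.~Dong, \emph{Ad-nilpotent ideals and the Shi arrangement}, arXiv:1205.6632.

\bibitem[DS]{DS} G.~Dorpalen-Barry and C.~Stump, \emph{Shi arrangements restricted to Weyl cones}, arXiv:2204.05829.

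\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem[Ko]{Ko} B.~Kostant, \emph{The set of abelian ideals of a Borel subalgebra, Cartan decompositions, and discrete series representations}, Internat. Math. Res. Notices (1998), no.~5, 225--252.

\bibitem[Oh]{Oh} S.~Oh, \emph{Height one alcoved polyhedra and semiacyclic sets of roots}, arXiv:2612.11959.

\bibitem[Sc]{Sc} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem[Sh]{Sh} J.-Y.~Shi, \emph{The number of $\oplus$-sign types}, Quart. J. Math. Oxford \textbf{48} (1997), 93--105.

\bibitem[So]{So} E.~Sommers, \emph{$B$-stable ideals in the nilradical of a Borel subalgebra}, Canad. Math. Bull. \textbf{48} (2005), 460--472; arXiv:math/0303182.

\end{thebibliography}

\end{document}
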